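\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\tS}{\tilde S}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nielsen classes and entropy in a pseudo-Anosov isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be any homeomorphism of a closed surface that is isotopic to a pseudo-Anosov map, and let $h(g)$ be the entropy of its quotient by global shadowing. We prove that the number of nonempty Nielsen classes of $g^n$ is comparable to $e^{nh(g)}$, that $h$ is continuous in the $C^0$ topology, and that $h$ increases strictly when the quotient grows. We also show that $h(g)$ is smaller than the entropy of $g$ unless $g$ minimizes entropy in its class. These results answer questions raised in 2004 by F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures, and remove the smoothness hypotheses from recent theorems that they proved with Carrasco. The main tool is a closing lemma that holds for all orbit segments, with locally uniform constants.
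\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a closed orientable surface of genus at least $2$, and let $f:S\to S$ be an orientation-preserving pseudo-Anosov map with dilatation $\lambda$. We write $\HH$ for the space of homeomorphisms isotopic to $f$, with the $C^0$ topology. The entropy of $f$ is $\log\lambda$, and no member of $\HH$ has less \cite{FLP}. Handel \cite{H1} showed that for every $g\in\HH$, each lifted orbit of $f$ in the universal cover stays a bounded distance from a lifted orbit of $g$. In general $g$ also has orbits that follow no orbit of $f$. This paper is about how many there are.

One way to count them uses periodic points. Two fixed points of $g^n$ are {\em Nielsen equivalent} if a single lift of $g^n$ fixes a lift of each. Let $N_n(g)$ be the number of nonempty Nielsen classes of $g^n$, including those of index zero.

A second way uses all orbits. Two points are equivalent under {\em global shadowing} if they have lifts whose full orbits stay a bounded distance apart. From the two transverse measures of $f$, Fathi \cite{Fa} built a metric space $Z$ and an expansive homeomorphism $\Phi:Z\to Z$. For each $g\in\HH$ he constructed a continuous map $H_g:S\to Z$ with $H_g\circ g=\Phi\circ H_g$. Its fibers are the global shadowing classes \cite{HHU}. Put
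$$L(g)=H_g(S),\qquad \Phi_g=\Phi|_{L(g)},\qquad h(g)=\htop(\Phi_g).$$
The set $L(f)$ is a copy of $S$ and lies in every $L(g)$, so $\log\lambda\le h(g)\le\htop(g)$.

The sets $L(g)$ were studied in 2004 by F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures \cite{HHU}. They asked whether $h$ is continuous, and whether it is strictly increasing under inclusion of the sets $L(g)$ (Question 4.1). They also asked whether $h(g)$ is the growth rate of the periodic points of $\Phi_g$ (Question 4.2), and whether every $L(g)$ comes from an Axiom A diffeomorphism (Question 4.4). One difficulty is that $L(g)$ need not be locally maximal in $Z$, so the shadowing property of $\Phi$ does not pass to it.

The strongest results so far are due to Carrasco and the same three authors \cite{CHHU}. When $g$ is $C^{1+\alpha}$, they prove that $\limsup\frac1n\log N_n(g)=h(g)$ and that $h$ is continuous at $g$. When $g$ is $C^\infty$, they prove that $h(g)>\log\lambda$ implies $h(g)<\htop(g)$. They also show that $h$ is upper semicontinuous on all of $\HH$. Their proofs in the smooth case use Pesin theory. They leave open whether those statements hold for homeomorphisms, and whether $h$ is strictly monotone \cite[Questions 6.1 and 6.3]{CHHU}. In related work, Garc\'{\i}a-Sassi and Tal \cite{GT} construct a finer quotient of an arbitrary $g$, and prove that it is topologically mixing with dense periodic points. Measures of maximal entropy for that quotient are studied in the smooth case in \cite{CGLT}.

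We answer the questions just listed. In place of Pesin theory we use the fact that two paths in a plane whose ends are suitably linked must cross. This yields a semigroup of lifts of powers of $f$, each of which has its fixed point over $L(g)$, and which is large enough to contain an approximation to every orbit segment. The outcome resembles Blokh's theorem that mixing interval maps have specification \cite{Bl}.

To describe the constants, note that $H_g$ has a lift at a finite distance $C(g)$ from the lift of $H_f$, and that $C(g)$ is locally bounded on $\HH$ (Lemma~\ref{lem:theta}). Let $\HH_C=\{g\in\HH: C(g)\le C\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $C\ge0$ there is $\kappa=\kappa(f,C)>1$ such that the following hold for all $g,g'\in\HH_C$. Here $\varepsilon$ denotes the Hausdorff distance between $L(g)$ and $L(g')$.
\begin{enumerate}
\item Let $\zeta_1,\dots,\zeta_k\in L(g)$, let $n_1,\dots,n_k\ge\kappa$ be integers, and put $m_i=n_1+\dots+n_{i-1}$. There is a point $\zeta\in L(g)$, fixed by $\Phi^{n_1+\dots+n_k}$, such that
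$$\dist(\Phi^{m_i+j}\zeta,\Phi^j\zeta_i)\le\kappa\lambda^{-\min(j,\,n_i-j)}\qquad(1\le i\le k,\ 0\le j\le n_i).$$
In particular, $\Phi_g$ has Bowen's specification property.
\item For every $n\ge1$, the number of fixed points of $\Phi_g^n$ is $N_n(g)$. For $n\ge\kappa$,
$$\kappa^{-1}e^{nh(g)}\le N_n(g)\le\kappa\, e^{nh(g)}.$$
\item If $0<\varepsilon\le1/\kappa$, then $|h(g)-h(g')|\le\kappa/\log(1/\varepsilon)$. The function $h$ is continuous on $\HH$.
\item If $L(g)\subsetneq L(g')$, then
$$h(g')-h(g)\ \ge\ \frac{\varepsilon^{\,2h(g)/\log\lambda}}{\kappa\log(2+1/\varepsilon)}\ >\ 0.$$
\item If $h(g)>\log\lambda$, then $h(g)<\htop(g)$.
\end{enumerate}
\end{theorem}

Any two members of $\HH$ lie in a common $\HH_C$, so the theorem covers the whole isotopy class. As far as we know, the two-sided bound in (2) and the strict monotonicity in (4) are new even for smooth maps.

The proof occupies \S\S\ref{sec:one}--\ref{sec:five}. In \S\ref{sec:appl} we deduce that $\Phi_g$ has a unique measure of maximal entropy, and we give a quantitative form of a theorem of Handel. There we also show that $h$ takes every value in $[\log\lambda,\infty)$, which gives a negative answer to the question on Axiom A maps. Two examples are given in \S\ref{sec:ex}.

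\section{Proof of Part (1) of Theorem~\ref{thm:main}}\label{sec:one}

We recall Fathi's construction in \S\ref{ss:prelim}. In \S\ref{ss:segments} we show that the lift of $L(g)$ contains long horizontal and vertical segments through each of its points. In \S\ref{ss:cross} we move such segments into a standard position, where they are forced to meet. The semigroup and the closing lemma are in \S\ref{ss:closing}.

\subsection{Preliminaries}\label{ss:prelim}
Let $\tS$ be the universal cover of $S$, with deck group $\Gamma$. The measured foliations of $f$ define a singular flat CAT(0) metric $d$ on $\tS$. We call unstable leaves {\em horizontal} and stable leaves {\em vertical}.

Let $X$ be the completion of the space of vertical leaves of $\tS$, in the metric $d_X$ given by the transverse measure. Define $(Y,d_Y)$ in the same way from the horizontal leaves. Both are real trees. We give $X\times Y$ the metric $\rho=\max(d_X,d_Y)$, and write $\pi=(\pi_X,\pi_Y):\tS\to X\times Y$ for the natural map. We use the following standard facts; see \cite{FLP,St,Fa} and \cite[\S2]{CHHU}.

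\begin{itemize}
\item[(F1)] A geodesic $[x,x']$ in $\tS$ is mapped by $\pi_X$ monotonically onto $[\pi_Xx,\pi_Xx']$, and the length of this segment is the horizontal variation of $[x,x']$. The same holds for $\pi_Y$ and the vertical variation. Hence preimages of convex sets under $\pi_X$ and $\pi_Y$ are convex, and
$$\rho(\pi x,\pi x')\le d(x,x')\le2\rho(\pi x,\pi x').$$
\item[(F2)] No leaf in $\tS$ contains two singularities, and every infinite half-leaf has dense image in $S$.
\item[(F3)] The group $\Gamma$ acts freely and properly discontinuously on $X\times Y$ by isometries. A lift $F$ of $f$ acts on $X\times Y$, and induces an expansive homeomorphism $\Phi$ of $Z=(X\times Y)/\Gamma$.
\end{itemize}
We write $P:X\times Y\to Z$ for the projection and $\dist$ for the quotient metric.

Let $G_n=\Gamma F^n$ be the set of lifts of $f^n$, and let $G$ be the group $\bigcup_nG_n$. An element $u\in G_n$ has {\em degree} $n$. It satisfies $Pu=\Phi^nP$, and
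\begin{equation}\label{eq:scale}
d_X(ur,ur')=\lambda^nd_X(r,r'),\qquad d_Y(up,up')=\lambda^{-n}d_Y(p,p').
\end{equation}
If $n\ge1$, then by completeness $u$ has a unique fixed point $z_u\in X\times Y$.

Each $g\in\HH$ has a unique lift $\tilde g$ at bounded distance from $F$. For $u=\gamma F^n$ put $u_g=\gamma\tilde g^n$. Then $u\mapsto u_g$ is an action of $G$ on $\tS$. Define
$$\theta_{X,n}=F^{-n}\circ\pi_X\circ\tilde g^{\,n},\qquad\theta_{Y,n}=F^{n}\circ\pi_Y\circ\tilde g^{-n}.$$

\begin{lemma}[\cite{Fa,HHU}]\label{lem:theta}
These maps converge uniformly to a continuous map $\Theta_g=(\theta_X,\theta_Y):\tS\to X\times Y$, and $\Theta_g\circ u_g=u\circ\Theta_g$ for all $u\in G$. The number $C(g)=\sup_x\rho(\Theta_gx,\pi x)$ is finite, and $\Theta_g$ depends continuously on $g$ in the uniform metric.
\end{lemma}

\begin{proof}
Let $\Delta$ bound the distances from $\tilde g$ to $F$ and from $\tilde g^{-1}$ to $F^{-1}$. It can be chosen locally uniformly in $g$. By \eqref{eq:scale}, the $n$th and $(n+1)$st maps in either sequence differ by at most $\Delta\lambda^{-n-1}$. Each map is $\Gamma$-equivariant and depends continuously on $g$. All the assertions follow on passing to the limit.
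\end{proof}

The map $H_g$ is the quotient of $\Theta_g$ by $\Gamma$. From \eqref{eq:scale} and (F1) we see that, for $g,g'\in\HH$,
\begin{equation}\label{eq:shadow}
\Theta_g(x)=\Theta_{g'}(x')\iff\sup_{n\in\mathbb Z}d(\tilde g^{\,n}x,\tilde g'^{\,n}x')<\infty.
\end{equation}
The same is true with $u_g,u_{g'}$ in place of $\tilde g,\tilde g'$, for any $u\in G_1$.

Let $K(g)=\Theta_g(\tS)=P^{-1}L(g)$. This set is $G$-invariant. Since $C(g)$ is finite, (F1) shows that $\Theta_g$ is proper. Therefore $K(g)$ is closed, and its closed bounded subsets are compact.

For the rest of this section and the next we fix $C$, and take $g\in\HH_C$ and $K=K(g)$. {\em All constants depend only on $f$ and $C$.}

\subsection{Horizontal and vertical segments}\label{ss:segments}
A {\em horizontal segment} is a set $[r,r']\times\{p\}$, and a {\em vertical segment} is a set $\{r\}\times[p,p']$. The next lemma is close to \cite[Theorem 1.4]{HHU} and to Militon's description of the fibers of $\theta_X$ and $\theta_Y$ \cite{Mi}. We prove the version that we need.

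\begin{lemma}\label{lem:fibers}
The following statements hold, and so do those obtained by exchanging $X$ and $Y$.
\begin{enumerate}
\item For every $\eta>0$, any two points of $\theta_Y^{-1}(p)$ are joined by a path along which $\theta_Y$ stays within $\eta$ of $p$.
\item If $(r,p)$ and $(r',p)$ are in $K$, then $[r,r']\times\{p\}\subset K$.
\item Every point of $K$ is an endpoint of a horizontal segment in $K$ of any prescribed length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ so that $\theta_{Y,n}$ is everywhere at distance less than $\eta/2$ from $\theta_Y$.

(1) The preimage under $\theta_{Y,n}$ of the open $\eta/2$-ball about $p$ is the image of a convex set under $\tilde g^n$, by (F1). So it is path connected. It contains $\theta_Y^{-1}(p)$, and on it $\theta_Y$ is within $\eta$ of $p$.

(2) Join preimages of the two points by a path as in (1). Its image under $\theta_X$ is a connected subset of a tree, so it contains $[r,r']$. Thus each point of $[r,r']\times\{p\}$ is within $\eta$ of $K$. Now let $\eta\to0$.

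(3) Let $\Theta_g(x)=(r,p)$. Take a horizontal ray starting at $\tilde g^{-n}x$ and apply $\tilde g^n$. We obtain an unbounded path starting at $x$ on which $\theta_{Y,n}$ is constant, so that $\theta_Y$ is within $\eta$ of $p$. Since $\Theta_g$ is proper, $\theta_X$ is unbounded on this path. Hence, given $t>0$, the path contains a point where $d_X(\theta_X,r)=t$. Letting $\eta\to0$ and using compactness, we find $(r',p)\in K$ with $d_X(r,r')=t$. Now apply (2).
\end{proof}

\subsection{The standard cross}\label{ss:cross}
Put
$$D=C+2,\qquad \ell=6C+8.$$
Choose a point $o\in\tS$ that lies on no singular leaf, and write $\pi(o)=(r_0,p_0)$. Let $a_\pm$ be the two points at distance $\ell$ from $o$ on its horizontal leaf. Let $b_\pm$ be the two such points on its vertical leaf.

\begin{lemma}\label{lem:align}
There is a constant $\ell'\ge1$ with the following property. Every horizontal segment in $K$ of length $\ell'$ has a $\Gamma$-translate that passes within $D-1$ of both $\pi(a_-)$ and $\pi(a_+)$. The same holds for vertical segments and the points $\pi(b_\pm)$.
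\end{lemma}

\begin{proof}
We treat the horizontal case. First we claim that every sufficiently long geodesic in $\tS$ with vertical variation at most $2C$ has a translate passing within distance $1$ of both $a_-$ and $a_+$.

If not, there are counterexamples with lengths tending to infinity. By subdividing them we obtain counterexamples whose lengths tend to infinity and whose vertical variations tend to zero. After translation, a subsequence converges to a geodesic ray contained in a horizontal leaf. By (F2), a nonsingular subray is dense in $S$. The segment $[a_-,a_+]$ has a flat rectangular neighborhood, so some translate of the ray runs alongside it and passes within $1/2$ of both ends. The same translate of a late counterexample passes within $1$ of both ends. This contradiction proves the claim.

Now let $[r,r']\times\{p\}\subset K$ have length $\ell'$. Choose $x,x'$ with $\Theta_gx=(r,p)$ and $\Theta_gx'=(r',p)$. The geodesic $[x,x']$ has length at least $\ell'-2C$ and vertical variation at most $2C$, so the claim applies to it when $\ell'$ is large. By (F1), $\pi([x,x'])$ lies in the $C$-neighborhood of $[r,r']\times\{p\}$. Since $C+1=D-1$, the lemma follows.
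\end{proof}

\begin{definition}
A point $p\in Y$ is {\em full} for $K$ if there are points $(r_-,p),(r_+,p)\in K$ within distance $D$ of $\pi(a_-),\pi(a_+)$ respectively. A point $r\in X$ is {\em full} for $K$ if there are points $(r,p_-),(r,p_+)\in K$ within distance $D$ of $\pi(b_-),\pi(b_+)$ respectively. We denote the sets of full points by $Y_K\subset Y$ and $X_K\subset X$.
\end{definition}

These sets are nonempty by Lemmas~\ref{lem:fibers} and \ref{lem:align}, and closed by compactness. They lie within distance $D$ of $p_0$ and $r_0$ respectively, and they can only grow when $K$ grows.

\begin{proposition}\label{prop:cross}
$X_K\times Y_K\subset K$.
\end{proposition}

\begin{proof}
Let $r$ and $p$ be full, and let $0<\eta\le1$. The sets
$$U=\{x: d_Y(\pi_Yx,p_0)\le C+D+1\},\qquad V=\{x: d_X(\pi_Xx,r_0)\le C+D+1\}$$
are convex in $\tS$. Since $\ell>3(C+D)+1$, the closed balls of radius $2(C+D)$ about $a_\pm$ miss $V$. Likewise those about $b_\pm$ miss $U$.

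Because $p$ is full, there are points $x_\pm\in\theta_Y^{-1}(p)$ with $d(x_\pm,a_\pm)\le2(C+D)$. By Lemma~\ref{lem:fibers} they are joined by a path $\alpha_0$ on which $\theta_Y$ is within $\eta$ of $p$. This path lies in $U$. Adding the geodesics $[a_-,x_-]$ and $[x_+,a_+]$ gives a path $\alpha\subset U$ from $a_-$ to $a_+$, and the added parts miss $V$. In the same way we obtain a path $\beta\subset V$ from $b_-$ to $b_+$. It consists of a path $\beta_0$ on which $\theta_X$ is within $\eta$ of $r$, together with two geodesics that miss $U$.

By convexity, $\alpha$ is homotopic in $U$ to $[a_-,a_+]$ with its endpoints fixed. Similarly $\beta$ is homotopic in $V$ to $[b_-,b_+]$. During these homotopies neither path meets an endpoint of the other, so their intersection number mod $2$ does not change. The two straight segments cross exactly once, at $o$. Therefore $\alpha$ meets $\beta$.

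An intersection point lies in $U\cap V$, and hence on $\alpha_0\cap\beta_0$. Its image under $\Theta_g$ is within $\eta$ of $(r,p)$. Since $K$ is closed and $\eta$ is arbitrary, $(r,p)\in K$.
\end{proof}

\subsection{The semigroup and the closing lemma}\label{ss:closing}
Let $B(R)\subset X\times Y$ be the closed ball of radius $R$ about $\pi(o)$. Let $B_X\subset X$ be the closed ball of radius $D+1$ about $r_0$. Put
$$E=\ell'+\ell+2D,$$
and fix an integer $n_0$ with $\lambda^{n_0}\ge2E$.

\begin{definition}
An element $u\in G$ of positive degree is {\em admissible} for $K$ if
\begin{itemize}
\item $u^{-1}(B_X)\subset B_X$, and
\item $u(Y_{K'})\subset Y_{K'}$ for every $K'=K(g')\supset K$ with $g'\in\HH_C$.
\end{itemize}
We write $M(K)$ for the set of admissible elements, and $M_n(K)=M(K)\cap G_n$.
\end{definition}

Clearly $M(K)$ is a semigroup. The larger sets $K'$ appear in the definition so that
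\begin{equation}\label{eq:mono}
K\subset K'\ \Longrightarrow\ M(K)\subset M(K').
\end{equation}

\begin{lemma}\label{lem:products}
If $u_1,\dots,u_k\in M(K)$ and $u=u_k\cdots u_1$, then the points $u_i\cdots u_1z_u$, for $0\le i\le k$, all lie in $K\cap B(E)$.
\end{lemma}

\begin{proof}
Each of these points is the fixed point of a cyclic rearrangement of the product. So it is enough to show that $z_u\in K\cap B(E)$ for every $u\in M(K)$.

Take $r\in X_K$ and $p\in Y_K$. Then $u^{2j}p\in Y_K$, so $(r,u^{2j}p)\in K$ by Proposition~\ref{prop:cross}. Applying $u^{-j}$ gives $(u^{-j}r,u^jp)\in K$. These points lie in $B_X\times Y_K\subset B(E)$, and they converge to $z_u$.
\end{proof}

We now show that every long orbit segment is represented in the semigroup. No recurrence of the segment is assumed.

\begin{proposition}[Closing lemma]\label{prop:closing}
Let $z\in K$ and $v\in G_n$, where $n\ge n_0$. There are $\gamma,\gamma'\in\Gamma$ such that
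$$\gamma'v\gamma^{-1}\in M_n(K),\qquad\gamma z\in B(E),\qquad\gamma'vz\in B(E).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibers}, $z$ is an endpoint of a vertical segment in $K$ of length $\ell'$. Let $\gamma$ move this segment as in Lemma~\ref{lem:align}. Replace $z$ by $\gamma z$ and $v$ by $v\gamma^{-1}$, and write $z=(r,p)$. Then $r\in X_K$ and $d_Y(p,p_0)\le\ell'+\ell+D$. In particular $z\in B(E)$.

The distance from $r$ to $\pi_Xa_+$ is at least $\ell-D\ge D+1$. Let $I$ be the initial piece of $[r,\pi_Xa_+]$ of length $\ell'\lambda^{-n}$, which is at most $1$. Because $X$ is a tree, $I\subset[r,r_+]$ for every $r_+$ within $D$ of $\pi_Xa_+$.

Let $K'=K(g')\supset K$ with $g'\in\HH_C$, and let $q\in Y_{K'}$. Since $r\in X_K\subset X_{K'}$, Proposition~\ref{prop:cross} gives $(r,q)\in K'$. Since $q$ is full, we also have $(r_+,q)\in K'$ for some $r_+$ as above. Lemma~\ref{lem:fibers}(2) then gives
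\begin{equation}\label{eq:strip}
I\times Y_{K'}\subset K'.
\end{equation}

Fix $q_*\in Y_K$. By \eqref{eq:strip} with $K'=K$, the set $vI\times\{vq_*\}$ is a horizontal segment in $K$ of length $\ell'$. Let $\gamma'$ move it as in Lemma~\ref{lem:align}, and put $u=\gamma'v$. For every $q\in Y_{K'}$ we have
$$d_Y(uq,uq_*)\le2D\lambda^{-n}\le1.$$
So the segment $uI\times\{uq\}$, which lies in $K'$ by \eqref{eq:strip}, passes within $D$ of both points $\pi(a_\pm)$. Thus $u(Y_{K'})\subset Y_{K'}$.

The segment $uI$ has length $\ell'$, contains $ur$, and passes within $D$ of $\pi_Xa_+$. Hence $d_X(ur,r_0)\le E$. Also $d_Y(p,q_*)\le E$, so $up$ is within $1$ of the full point $uq_*$. Therefore $uz\in B(E)$.

Finally, $B_X$ lies within $2E$ of $ur$. So $u^{-1}(B_X)$ lies within $2E\lambda^{-n}\le1$ of $r$, and is contained in $B_X$. Thus $u$ is admissible.
\end{proof}

One consequence, which we will use often, is that every point of $K$ has a $\Gamma$-translate in $B(E)$. We also record that if $u\in G_n$ and the four points $z,z',uz,uz'$ lie in $B(E)$, then by \eqref{eq:scale}
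\begin{equation}\label{eq:exp}
\dist(\Phi^jPz,\Phi^jPz')\le2E\lambda^{-\min(j,\,n-j)}\qquad(0\le j\le n).
\end{equation}

\begin{proof}[Proof of Part (1)]
Assume that all $n_i\ge n_0$. The closing lemma gives a lift $z_i$ of $\zeta_i$ and an element $u_i\in M_{n_i}(K)$ with $z_i,u_iz_i\in B(E)$. Put $u=u_k\cdots u_1$ and $\zeta=Pz_u$. By Lemma~\ref{lem:products}, $\zeta\in L(g)$, and we may apply \eqref{eq:exp} to $u_i$ and the points $z_i$ and $u_{i-1}\cdots u_1z_u$. This is the required estimate, for any $\kappa\ge\max(n_0,2E)$.

To obtain specification at a scale $\delta$, choose $m\ge n_0$ with $2E\lambda^{-m}<\delta$. Suppose we are given orbit segments separated by gaps of at least $2m$, and a period that leaves a final gap of at least $2m$. Extend each segment by at least $m$ steps at both ends, so that the extended segments exactly fill one period. The estimate gives a periodic orbit that $\delta$-shadows all the original segments.
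\end{proof}

\section{Proof of Parts (2), (3) and (4) of Theorem~\ref{thm:main}}\label{sec:count}

Specification makes the following theorem of Bowen available; see \cite{Bo2} and \cite[\S\S18.5, 20.1, 20.3]{KH}.

\begin{theorem}[Bowen]\label{thm:bowen}
Let $\Psi$ be an expansive homeomorphism of a compact metric space, with specification and with entropy $h$. Then $\frac1n\log\#{\rm Fix}(\Psi^n)\to h$. There is a unique measure of maximal entropy $\nu$, and it is the limit of the uniform measures on ${\rm Fix}(\Psi^n)$. For every small $\delta>0$ there is $b>0$ such that all the sets
$$B_n(\xi,\delta)=\{\xi':\dist(\Psi^j\xi,\Psi^j\xi')\le\delta\text{ for }|j|\le n\}$$
satisfy $b^{-1}e^{-2nh}\le\nu(B_n(\xi,\delta))\le b\,e^{-2nh}$.
\end{theorem}

For continuity we need constants that do not depend on $g$, and we will get them by counting in $G$. We first relate periodic points to Nielsen classes in \S\ref{ss:nielsen}, and then carry out the count in \S\ref{ss:bounds}. Parts (3) and (4) are deduced from it in \S\ref{ss:cont} and \S\ref{ss:strict}.

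\subsection{Nielsen classes}\label{ss:nielsen}

\begin{lemma}\label{lem:nielsen}
The map $H_g$ induces a bijection from the nonempty Nielsen classes of $g^n$ to the fixed points of $\Phi_g^n$.
\end{lemma}

\begin{proof}
The nonempty Nielsen classes correspond to the $\Gamma$-conjugacy classes of those $u\in G_n$ for which $u_g$ has a fixed point \cite{J}. Since $\Gamma$ acts freely on $X\times Y$, the fixed points of $\Phi_g^n$ correspond to the $\Gamma$-conjugacy classes of those $u\in G_n$ for which $z_u\in K$.

If $u_g$ fixes $x$, then $\Theta_g(x)=z_u$, so $z_u\in K$. Conversely, if $z_u\in K$, then $\Theta_g^{-1}(z_u)$ is a nonempty compact $u_g$-invariant set. By Brouwer's plane translation theorem \cite{Fr}, an orientation-preserving homeomorphism of the plane with such an invariant set has a fixed point.
\end{proof}

\subsection{Uniform bounds}\label{ss:bounds}
The set $\Sigma(R)=\{\gamma\in\Gamma:\gamma\pi(o)\in B(R)\}$ is finite, by (F1). If $z\in B(R)$ and $\gamma z\in B(R')$, then $\gamma\in\Sigma(R+R')$. Put $s=|\Sigma(2E+1)|$. For $n\ge1$ define the finite sets
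$$A_n(K,R)=\{u\in G_n:\ uz\in B(R)\text{ for some }z\in K\cap B(R)\},\qquad A_n(K)=A_n(K,E).$$
Translating both $z$ and $uz$ into $B(E)$ shows that
\begin{equation}\label{eq:radius}
|A_n(K,R)|\le|\Sigma(R+E)|^2\,|A_n(K)|.
\end{equation}

\begin{lemma}\label{lem:count}
Write $A_n=A_n(K)$ and $M_n=M_n(K)$.
\begin{enumerate}
\item $|A_{m+n}|\le|A_m|\,|A_n|$.
\item $M_n\subset A_n$, and $|A_n|\le s^2|M_n|$ for $n\ge n_0$.
\item An element of $G$ has at most $s^{k-1}$ factorizations into $k$ admissible elements of prescribed degrees.
\item $s^{-1}|M_n|\le N_n(g)\le|A_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in G_{m+n}$ and $z,uz\in K\cap B(E)$. Choose $v\in G_n$ with $vz\in B(E)$. Then $v\in A_n$ and $uv^{-1}\in A_m$.

(2) The inclusion follows from Lemma~\ref{lem:products}. Now let $v\in G_n$ and $z,vz\in K\cap B(E)$. The elements $\gamma,\gamma'$ given by the closing lemma lie in $\Sigma(2E)$, so $v\in\Sigma(2E)^{-1}M_n\,\Sigma(2E)$.

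(3) If $u=u_k\cdots u_1$, then the partial product $u_i\cdots u_1$ has a prescribed degree and sends $z_u$ into $B(E)$. Two elements with these properties differ by an element of $\Sigma(2E)$. So there are at most $s$ choices for each $i$ with $1\le i<k$.

(4) We use Lemma~\ref{lem:nielsen}. If $u,u'\in M_n$ and $Pz_u=Pz_{u'}$, then $z_{u'}=\gamma z_u$ with $\gamma\in\Sigma(2E)$, and $u'=\gamma u\gamma^{-1}$. This gives the lower bound. Every fixed point of $\Phi_g^n$ has a lift in $K\cap B(E)$, and this lift is $z_u$ for some $u\in A_n$. This gives the upper bound.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $h=h(g)$. For all $n\ge n_0$,
$$s^{-2}e^{nh}\le|M_n|\le s\,e^{nh},\qquad e^{nh}\le|A_n|\le s^3e^{nh},\qquad s^{-3}e^{nh}\le N_n(g)\le s^3e^{nh}.$$
Moreover, $h$ is bounded on $\HH_C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}(1), the sequence $\frac1n\log|A_n|$ converges to its infimum $\alpha$. In particular $|A_n|\ge e^{n\alpha}$. By (2) and (3),
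$$s^{1-k}|M_n|^k\le|M_{kn}|\le|A_{kn}|.$$
Taking $k$th roots and letting $k\to\infty$ gives $|M_n|\le s\,e^{n\alpha}$. The other inequalities, with $\alpha$ in place of $h$, now follow from (2) and (4).

Thus $\alpha$ is the growth rate of the periodic points of $\Phi_g$, and $\alpha=h$ by Theorem~\ref{thm:bowen}. Finally, $e^h\le|A_1|$. This is at most the number of $u\in G_1$ for which $uB(E)$ meets $B(E)$, which is finite and independent of $g$.
\end{proof}

Part (2) is the combination of Lemma~\ref{lem:nielsen} and Proposition~\ref{prop:bounds}.

\subsection{Continuity}\label{ss:cont}

\begin{proof}[Proof of Part (3)]
Put $K'=K(g')$ and $n=\lfloor\log(1/\varepsilon)/\log\lambda\rfloor$. If $\varepsilon$ is small, then $n\ge n_0$.

Let $u\in G_n$ and $z,uz\in K\cap B(E)$. Choose $z'\in K'$ within $\varepsilon$ of $z$. Then $\rho(uz,uz')\le\lambda^n\varepsilon\le1$. Hence $A_n(K)\subset A_n(K',E+1)$. By \eqref{eq:radius} and Proposition~\ref{prop:bounds},
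$$e^{nh(g)}\le|A_n(K)|\le s^2|A_n(K')|\le s^5e^{nh(g')}.$$
By symmetry, $|h(g)-h(g')|\le5n^{-1}\log s$, which is the stated estimate.

If $g_j\to g$ in $\HH$, then by Lemma~\ref{lem:theta} these maps lie in a common $\HH_C$, and $L(g_j)\to L(g)$ in the Hausdorff metric. So $h(g_j)\to h(g)$.
\end{proof}

\subsection{Strict monotonicity}\label{ss:strict}
We take an admissible element $w$ whose orbit segment leaves $L(g)$, and insert it sparsely among admissible elements for $K$. Each insertion costs a fixed factor in the count. When the insertions are sparse enough, the freedom to choose their positions outweighs this cost.

\begin{proof}[Proof of Part (4)]
Write $K'=K(g')$, $h=h(g)$ and $h'=h(g')$. Choose $\zeta\in L(g')$ at distance $\varepsilon$ from $L(g)$. Both sets lie in $P(B(E))$, so $\varepsilon\le2E$. Let $m$ be the least integer such that $m\ge n_0$ and $2E\lambda^{-m}<\varepsilon/2$, and put $n=2m$. By the closing lemma for $K'$, there are $w\in M_n(K')$ and a lift $z_*$ of $\Phi^{-m}\zeta$ with $z_*,wz_*\in B(E)$.

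Fix integers $N$ and $k$, and consider the products
$$u=w\,u_k\cdots w\,u_2\,w\,u_1,\qquad u_i\in M_{j_in}(K),\quad j_i\ge1,\quad j_1+\dots+j_k=N-k.$$
By \eqref{eq:mono}, all the factors are admissible for $K'$. So $u\in M_{Nn}(K')$, and Lemma~\ref{lem:products} applies to this factorization.

Divide the time interval $[0,Nn]$ into $N$ blocks of length $n$, and look at the orbit of $Pz_u$ at the middle of each block. If the block belongs to a factor $w$, we compare with $z_*$ by \eqref{eq:exp}. The orbit is then at distance less than $\varepsilon/2$ from $\zeta$, and hence at distance greater than $\varepsilon/2$ from $L(g)$. If the block belongs to a factor $u_i$, we compare with $z_{u_i}\in K$. The orbit is then at distance less than $\varepsilon/2$ from $L(g)$. It follows that $u$ determines $j_1,\dots,j_k$.

There are $\binom{N-k-1}{k-1}$ choices for these numbers. For each choice, Proposition~\ref{prop:bounds} gives at least $s^{-2k}e^{(N-k)nh}$ choices of $u_1,\dots,u_k$. By Lemma~\ref{lem:count}(3), at most $s^{2k}$ of them have the same product. Putting $t=s^{-4}e^{-nh}\le1$, we obtain
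$$s\,e^{Nnh'}\ \ge\ |M_{Nn}(K')|\ \ge\ \binom{N-k-1}{k-1}\,t^k\,e^{Nnh}.$$
Take $k=\lfloor tN/4\rfloor$ with $N$ large. Then $(N-k-1)/(k-1)\ge2/t$, so the binomial coefficient is at least $(2/t)^{k-1}$. Letting $N\to\infty$ gives
$$h'-h\ \ge\ \frac{t\log2}{4n}=\frac{\log 2}{4s^4}\cdot\frac{(\lambda^m)^{-2h/\log\lambda}}{2m}.$$
By the choice of $m$, the product $\varepsilon\lambda^m$ is bounded by a constant. Since $h$ is bounded on $\HH_C$, this is the required inequality.
\end{proof}

\section{Proof of Part (5) of Theorem~\ref{thm:main}}\label{sec:five}

The plan is to apply Part (1) on a branched cover of $S$. This gives a second system with specification that maps onto $\Phi_g$ and has entropy at most $\htop(g)$. If the two systems had equal entropy, the factor map would have fibers of bounded size. A one-pronged singularity will show that it does not.

We begin with the statement about fibers. It is an analogue of a familiar fact about shifts of finite type \cite[\S8.1]{LM}.

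\begin{lemma}\label{lem:bounded}
Let $\Pi$ be a factor map between two expansive homeomorphisms of compact metric spaces. Suppose that both have specification, and that they have the same entropy $h$. Then the fibers of $\Pi$ have bounded cardinality.
\end{lemma}

\begin{proof}
Let $\hat\nu$ and $\nu$ be the measures of maximal entropy of the domain and the target. The measure $\nu$ has an invariant lift, whose entropy is at least $h$. By uniqueness this lift is $\hat\nu$.

Fix a small $\delta>0$ for the target. Choose a small $\hat\delta>0$ such that $2\hat\delta$ is an expansive constant for the domain, and $\Pi$ sends $\hat\delta$-close points to $\delta$-close points. Let $b,\hat b$ be the corresponding constants in Theorem~\ref{thm:bowen}.

Suppose that $\xi_1,\dots,\xi_J$ are distinct points of $\Pi^{-1}(\xi)$. For large $n$ the sets $B_n(\xi_i,\hat\delta)$ are disjoint, and they lie in $\Pi^{-1}B_n(\xi,\delta)$. Comparing measures gives $J\le b\hat b$.
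\end{proof}

Next we puncture the surface along a periodic orbit, in the usual manner of Nielsen--Thurston theory \cite{Boy}.

\begin{lemma}\label{lem:fold}
Suppose that $L(g)\ne L(f)$. Then there is a periodic orbit $O$ of $g$ such that $g$ is isotopic relative to $O$ to a map $f_1$ that is pseudo-Anosov relative to $O$. The fibers of $H_{f_1}$ have unbounded cardinality.
\end{lemma}

\begin{proof}
By Part (1), periodic points are dense in $L(g)$. Choose one, $\zeta$, outside $L(f)$. Applying Lemma~\ref{lem:nielsen} to its least period, we find a periodic orbit $O$ of $g$ that $H_g$ maps bijectively to the orbit of $\zeta$.

The class of $g$ relative to $O$ has infinite order, because that of $f$ does. If it were reducible, a reducing curve would be inessential in $S$, since $f$ is pseudo-Anosov. The curve would then bound a disc containing two points of $O$. Some power of $g$ would fix these points and preserve the disc up to isotopy relative to $O$. The two points would be Nielsen equivalent for that power, and so would have the same image under $H_g$. This is impossible, so the class has a pseudo-Anosov representative $f_1$.

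The lifts $\tilde g$ and $\tilde f_1$ agree over $O$. By \eqref{eq:shadow}, $\zeta\in L(f_1)$. If $f_1$ had no one-pronged singularity, it would be a pseudo-Anosov map of the closed surface. It would then be conjugate to $f$ by a homeomorphism isotopic to the identity \cite[Expos\'e 12]{FLP}, and \eqref{eq:shadow} would give $L(f_1)=L(f)$. So $f_1$ has a one-pronged singularity.

We now construct, for each $J\ge2$, a nonempty open set $W_J\subset S$ and a number $\delta_J>0$ with the following property. For each lift $y$ of a point of $W_J$, the fiber of $\Theta_{f_1}$ through $y$ contains $J$ points, one of them $y$, at mutual distances at least $\delta_J$.

Near the singularity, the foliations of $f_1$ are modelled on the horizontal and vertical lines in $\mathbb R^2/\pm1$. For small $a,b>0$, the distinct points $(a,b)$ and $(a,-b)=(-a,b)$ are joined by a short stable arc and by a short unstable arc, both lying in a disc. By \eqref{eq:shadow}, their nearby lifts have the same image under $\Theta_{f_1}$. This defines $W_2$ and $\delta_2$.

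Given $W_J$, put $W_{J+1}=W_J\cap f_1^{-n}W_2$ with $n$ large. It is nonempty because $f_1$ is topologically mixing. Let $y$ lie over $W_{J+1}$, and let $y'$ be the image under $\tilde f_1^{-n}$ of the partner of $\tilde f_1^{\,n}y$ just described. Then $y'$ is in the same fiber as $y$. Since $f_1^{-1}$ contracts unstable arcs, $d(y,y')\le\delta_J/2$ when $n$ is large. Since $\tilde f_1^{\,n}$ is uniformly continuous, $d(y,y')$ has a positive lower bound independent of $y$. Adding $y'$ to the $J$ points we already have completes the induction.

Finally, distinct points in a fiber of $\Theta_{f_1}$ have distinct images in $S$, because $\Gamma$ acts freely on $X\times Y$. So $H_{f_1}$ has fibers with at least $J$ points for every $J$.
\end{proof}

\begin{proof}[Proof of Part (5)]
Since $h(g)>\log\lambda$, we have $L(g)\ne L(f)$. Let $O$ and $f_1$ be as in Lemma~\ref{lem:fold}. We remove the one-pronged singularities by a branched cover, as is done in \cite{Mi,GT}.

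By residual finiteness, $\pi_1(S\setminus O)$ has a characteristic subgroup of finite index containing no simple loop around a puncture. It defines a branched cover $\beta:\hat S\to S$ with local degree at least $2$ at every point over $O$. The maps $g$ and $f_1$ lift to isotopic homeomorphisms $\hat g$ and $\hat f$ of $\hat S$, and $\hat f$ is pseudo-Anosov on the closed surface $\hat S$. Form the sets $L(\hat f)\subset L(\hat g)$ with respect to $\hat f$.

A lift of $\beta$ to the universal covers is equivariant, so it sends pairs of orbits at bounded distance to pairs of orbits at bounded distance. By \eqref{eq:shadow} we obtain two implications:
\begin{align*}
H_{\hat g}(y)=H_{\hat g}(y')&\ \Longrightarrow\ H_g(\beta y)=H_g(\beta y'),\\
H_{\hat g}(y)=H_{\hat f}(y')&\ \Longrightarrow\ H_g(\beta y)=H_{f_1}(\beta y').
\end{align*}
By the first, there is a factor map $\Pi:L(\hat g)\to L(g)$ with $\Pi\circ H_{\hat g}=H_g\circ\beta$. It is continuous because $H_{\hat g}$ is a quotient map. By the second, $\Pi\circ H_{\hat f}=H_{f_1}\circ\beta$. As $H_{\hat f}$ is injective, Lemma~\ref{lem:fold} shows that the fibers of $\Pi$ have unbounded cardinality.

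Both $\Phi_{\hat g}$ and $\Phi_g$ are expansive, and both have specification by Part (1). Lemma~\ref{lem:bounded} therefore rules out equal entropies. Since $\beta$ has fibers of bounded size,
$$h(g)<h(\hat g)\le\htop(\hat g)=\htop(g).\qedhere$$
\end{proof}

All five parts of Theorem~\ref{thm:main} are now established.

\section{Applications}\label{sec:appl}

We give three consequences. Corollary~\ref{cor:mme} describes the measure of maximal entropy of the quotient, and Corollary~\ref{cor:handel} concerns maps of nearly minimal entropy. Corollary~\ref{cor:range} determines the range of $h$ and answers \cite[Question 4.4]{HHU}.

\begin{corollary}\label{cor:mme}
For every $g\in\HH$, the map $\Phi_g$ has a unique measure of maximal entropy $\nu_g$. Its support is $L(g)$, and the points representing the nonempty Nielsen classes of $g^n$ equidistribute to it. The measure $\nu_g$ depends continuously on $g$ in the weak$^*$ topology.
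\end{corollary}

\begin{proof}
All but the last assertion follow from Part (1), Theorem~\ref{thm:bowen} and Lemma~\ref{lem:nielsen}.

Let $g_j\to g$. The set $L(g)\cup\bigcup_jL(g_j)$ is compact and invariant, and $\Phi$ is expansive on it. So the entropy of invariant measures on this set is upper semicontinuous. Any limit of the measures $\nu_{g_j}$ is supported in $L(g)$ and has entropy at least $\lim h(g_j)=h(g)$. It must therefore be $\nu_g$.
\end{proof}

Handel \cite{H2} proved that $g$ is semiconjugate to $f$ whenever $\htop(g)=\log\lambda$. The first statement below is a quantitative version, since $H_g$ is such a semiconjugacy when $L(g)=L(f)$. The second was proved for $C^\infty$ diffeomorphisms in \cite{CHHU}.

\begin{corollary}\label{cor:handel}
Let $g\in\HH_C$.
\begin{enumerate}
\item If the Hausdorff distance $\varepsilon$ from $L(g)$ to $L(f)$ is positive, then
$$\htop(g)-\log\lambda\ \ge\ \frac{\varepsilon^2}{\kappa\log(2+1/\varepsilon)}.$$
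\item We have $\lim\frac1n\log N_n(g)=\htop(g)$ if and only if $\htop(g)=\log\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Part (4) to $L(f)\subsetneq L(g)$, noting that $f\in\HH_C$ and $h(f)=\log\lambda$. For (2), the limit is $h(g)$ by Part (2). Now use Part (5) and the inequalities $\log\lambda\le h(g)\le\htop(g)$.
\end{proof}

\begin{corollary}\label{cor:range}
The function $h$ maps $\HH$ onto $[\log\lambda,\infty)$. Only countably many of the sets $L(g)$ are realized by Axiom A diffeomorphisms. In particular, not all of them are.
\end{corollary}

\begin{proof}
The space $\HH$ is path connected, and $h$ is continuous with minimum $\log\lambda$. Example~\ref{ex:large} shows that $h$ is unbounded. This proves the first assertion, and shows that there are uncountably many sets $L(g)$.

Suppose that $g$ satisfies Axiom A. Its nonwandering set is a factor of a shift of finite type $\Omega$ \cite{Bo1}. By Lemma~\ref{lem:nielsen} and the density of periodic points, $H_g$ maps the nonwandering set onto $L(g)$. So $L(g)$ is the image of a continuous equivariant map $\Omega\to Z$.

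Two such maps that are uniformly close must coincide, since $\Phi$ is expansive. As $Z$ is separable, so is the space of continuous maps $\Omega\to Z$. Hence only countably many of them are equivariant. There are also only countably many shifts of finite type.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:large}
We show that $h$ is unbounded, by building a horseshoe whose branches lie in prescribed homotopy classes. Fix $k$ with $\lambda^k\ge4$, and let $m$ be any positive integer.

The tree $Y$ has infinitely many ends. Indeed, the image of a vertical leaf passes through infinitely many branch points, and at each of them the image of a vertical prong leaves in a new direction. Choose $m$ rays from $p_0$ with distinct ends, and let $T$ be large. Every point of $Y$ is a bounded distance from the $\Gamma$-orbit of $F^kp_0$. So there are $u_1,\dots,u_m\in G_k$ such that $u_ip_0$ is a bounded distance from the point at distance $T$ along the $i$th ray.

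The $u_i$ map the ball of radius $2T$ about $p_0$ to balls of radius at most $T/2$. For large $T$ these are disjoint and lie in the original ball. Hence the $m^j$ products of length $j$ in the $u_i$ are distinct.

Choose a small flat rectangle $R\subset S$ such that $R,f(R),\dots,f^k(R)$ are disjoint, and choose a lift $\tilde R$. In $\tilde R$ take $m$ disjoint strips $V_i$ of full height, and $m$ disjoint strips $W_i$ of full width. The sets $u_iV_i$ and $W_i$ project to $2m$ disjoint discs in $S$.

Removing finitely many disjoint discs from $S$ leaves a connected surface whose fundamental group maps onto $\Gamma$. So we can push each disc to its target, one at a time, along a path in any prescribed homotopy class. This gives an isotopy from the identity to a homeomorphism $\psi$, supported away from $f(R)\cup\dots\cup f^{k-1}(R)$, with the following property. If $\tilde\psi$ is obtained by lifting the isotopy, then $\tilde\psi u_i$ maps $V_i$ affinely onto $W_i$ and preserves the horizontal and vertical directions.

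Put $g=\psi f$. On $\tilde R$ we have $(u_i)_g=\tilde\psi u_i$. As in the usual horseshoe, every product $u$ of length $j$ in the $u_i$ has $u_g(\tilde R)\cap\tilde R\ne\emptyset$. Choose a ball $B(R_1)$ containing $\Theta_g(\tilde R)$. Then $|A_{jk}(K(g),R_1)|\ge m^j$ for all $j$. By \eqref{eq:radius} and Proposition~\ref{prop:bounds}, $h(g)\ge k^{-1}\log m$.
\end{example}

\begin{example}
Part (4) does not extend to arbitrary invariant continua in $Z$. Choose $x,x'\in\tS$ so that the vertical leaf through $x$ misses the horizontal leaf through $x'$. The vertical segment
$$I=\{\pi_Xx\}\times[\pi_Yx,\pi_Yx']$$
has one endpoint in $K(f)$ and the other outside it.

Its forward images under $F$ touch $K(f)$ and have diameters tending to zero. By (F1), each point of $I$ has the same $Y$-coordinate as some point of $\pi([x,x'])$. So $F^{-j}I$ lies within $\lambda^{-j}d(x,x')$ of $K(f)$. It follows that
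$$\Lambda=L(f)\cup\bigcup_{j\in\mathbb Z}\Phi^jP(I)$$
is an invariant continuum that strictly contains $L(f)$.

No point of $\Lambda\setminus L(f)$ is recurrent. By the variational principle, $\Phi$ has entropy $\log\lambda$ on $\Lambda$. By Part (4), $\Lambda$ is not one of the sets $L(g)$.
\end{example}

\end{document}
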